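\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\EP}{\mathcal X^{\mathrm{EP}}_M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\coker}{\operatorname{coker}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Kashaev--Luo--Vartanov state integral beyond positive angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashaev, Luo and Vartanov associated a state integral to a triangulation with
positive dihedral angles and proved its invariance under shaped $3-2$ moves. We
remove the positivity assumption. The integral continues meromorphically to all
complex angles, its poles are governed by normal surfaces, and it is invariant
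under arbitrary $2-3$ and $0-2$ moves. This yields a topological invariant of
every oriented cusped hyperbolic three-manifold, which decays at the rate given
by the volume. We also settle their conjecture on the relation with the
Teichm\"uller TQFT of closed manifolds. It holds for integral homology spheres
and fails for $\R P^3$; the correct formula contains the order of the first
homology group.
\end{abstract}

\maketitle

\section{Introduction}

State sums on triangulated three-manifolds go back to Ponzano and Regge
\cite{PR} and were turned into invariants by Turaev and Viro \cite{TV}. For a
non-compact gauge group the sums become integrals, and convergence is the central
difficulty. In their Teichm\"uller TQFT $F_\hbar$, Andersen and Kashaev \cite{AK}
obtained convergence from positive dihedral angles. Kashaev, Luo and Vartanov
\cite{KLV} used the same device for a model $W_b$ with states on edges. By their
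Theorem~1, $W_b$ converges, does not depend on a gauge fixing, and is unchanged
by shape gauge transformations and shaped $3-2$ moves. As they point out,
positivity has a price: a $2-3$ move may be impossible. Their Conjecture~1 states
that $W_b=2|F_\hbar|^2$ on closed manifolds.

The closest later work is that of Wong \cite{Wo}. For ideal triangulations with a
strict angle structure, he shows that $W_b$ depends only on the peripheral angle
holonomy. Up to a combinatorial factor, he writes it as a weighted squared norm
of a function which, for FAMED triangulations of knot complements, is the Jones
function of the Teichm\"uller TQFT. For geometric triangulations, which exist by
Ge \cite{Ge}, he finds the volume and the one-loop term in its asymptotics. Liu,
Ming, Sun, Wu and Yang \cite{LMSWY} prove convergence, $2-3$ invariance and
volume asymptotics for a related model under the same positivity assumptions.
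Both papers leave topological invariance open. More is known for the 3D index.
Garoufalidis, Hodgson, Rubinstein and Segerman \cite{GHRS} made it an invariant
of cusped hyperbolic manifolds by means of $1$-efficient triangulations, and
Garoufalidis and Kashaev \cite{GK} gave a meromorphic version of it.

Here we free the theorem of \cite{KLV} from positivity, deduce a manifold
invariant along the lines of \cite{GHRS}, and determine the exact relation
between $W_b$ and $F_\hbar$. We begin with the definitions.

\subsection{States and their symplectic space}
As in \cite{KLV}, a \emph{triangulation} $X$ is an oriented pseudo 3-manifold,
possibly with boundary, glued from finitely many tetrahedra, and $\Delta_i(X)$ is
its set of $i$-cells. Let $\square$ be the set of \emph{quads}, that is, of pairs
of opposite edges in the tetrahedra. The quads $q,q',q''$ of a tetrahedron are
cyclically ordered, and we write $(x_1,x_2,x_3)$ for the values on them of a
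function $x$ on $\square$. Put $x\cdot y=\sum_qx(q)y(q)$, and let $w_e(x)$ be the
sum of $x$ over the quads facing an edge $e$, with multiplicity. The space
\[
P=\{x\in\R^\square: x_1+x_2+x_3=0\text{ in every tetrahedron}\},\qquad
\omega(x,y)=\sum_{T\in\Delta_3(X)}(x_1y_2-x_2y_1),
\]
is symplectic. For a \emph{state} $s\in\R^{\Delta_1(X)}$, let $\tilde s(q)$ be
the sum of $s$ over the two edges of $q$, and define $\ell s\in P$ by
$\ell s(q)=\tilde s(q')-\tilde s(q'')$. Then
\begin{equation}\label{dual}
\omega(\ell s,x)=\tilde s\cdot x=\sum_es(e)w_e(x),\qquad x\in P.
\end{equation}
Let $V\subset P$ be the image of the states vanishing on $\partial X$. For an
interior edge $e$ the sum $w_e(\ell s)$ telescopes to zero, so $V$ lies in its
symplectic complement $V^\perp$ \cite{NZ}. On these states, the kernel of $\ell$
consists of the pure gauge states $s(e)=g(\partial_0e)+g(\partial_1e)$, with $g$
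supported on interior vertices \cite[Lemma~1]{KLV}. We give $V$ the quotient $dv$
of the standard measure in $s$ by the standard measure in $g$.

\subsection{Complex shapes and the partition function}
Fix $b\in\C$ with $\Re b>0$, and put
\[
Q=b+b^{-1},\qquad \Lambda=b\Z_{\ge0}+b^{-1}\Z_{\ge0}.
\]
A \emph{shape} is a vector $a\in\C^\square$ with $a_1+a_2+a_3=Q$ in every
tetrahedron. It is \emph{positive} if all $\Re a(q)>0$. For a positive shape set
\begin{equation}\label{W}
B(a)=\prod_{q\in\square}\gamma(a(q)),\qquad W_b(X,a)=\int_VB(a+iv)\,dv,
\end{equation}
where $\gamma$ is the hyperbolic gamma function of the Appendix. The partition
function of \cite{KLV}, with dihedral angles $\alpha$ and a boundary state $s$
extended by zero, is the value of \eqref{W} at $a=Q\alpha/\pi+i\ell s$.

\subsection{Normal vectors and lifts of shapes}
A \emph{normal vector} is an $n\in\Z_{\ge0}^\square$ which has at most one
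non-zero entry in each tetrahedron and satisfies $n\cdot v=0$ for all $v\in V$.
These are the quadrilateral matching equations \cite{To} of embedded, possibly
spun, normal surfaces. Two normal vectors $n,n'$ \emph{have the same boundary} if
$n\cdot x=n'\cdot x$ for all $x\in V^\perp$. The set of shapes
\[
\cD(X)=\{a:\Re(n\cdot a)>0\text{ for all normal vectors }n\neq0\}
\]
is cut out by finitely many strict inequalities and contains the positive shapes.

Let $Y$ arise from $X$ by one of the following moves. Each creates an edge $e_0$,
which we let face the first quad of each new tetrahedron. We describe when a
shape $\tilde a$ of $Y$ is a \emph{lift} of a shape $a$ of $X$. The two are
required to agree on the common tetrahedra.

For a $2-3$ move, the new tetrahedra must have shapes
$(Q-\mu_j-\nu_j,\mu_j,\nu_j)$ with $\sum_{j=1}^3(\mu_j+\nu_j)=Q$. The six sums
$\mu_j+\nu_k$, $j\neq k$, at the non-equatorial edges of the bipyramid must be
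the values of $a$ at these edges in the two old tetrahedra.

A $0-2$ move cuts $X$ along two distinct triangles sharing an interior edge $e$,
and inserts tetrahedra $T_+,T_-$ around an edge $e_0$ of degree two. The edge $e$
splits into edges $e_\pm$, opposite to $e_0$ in $T_\pm$. The shapes of $T_+$ and
$T_-$ must be $(Q-\mu-\nu,\mu,\nu)$ and $(Q+\mu+\nu,-\nu,-\mu)$ for some
$\mu,\nu\in\C$. Their contributions to the four side edges then cancel.

In both cases every shape of $X$ has lifts.

\subsection{The main results}
\begin{theorem}\label{main}
Let $X$ be any triangulation.
\begin{enumerate}
\item[(a)] $W_b(X,a)$ extends to a meromorphic function of all shapes, invariant
under translation by $V\otimes\C$. Its poles lie on the hyperplanes
\begin{equation}\label{poles}
(n+n')\cdot a\in-2\Lambda,
\end{equation}
where $(n,n')$ runs over finitely many non-zero pairs of normal vectors with the
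same boundary. In particular, it is holomorphic on $\cD(X)$.
\item[(b)] Let $Y$ arise from $X$ by a $2-3$ or $0-2$ move. Then $W_b(Y,\cdot)$
restricts to a meromorphic function on the affine space of all lifts, and
$W_b(Y,\tilde a)=W_b(X,a)$.
\item[(c)] For a $2-3$ move, all lifts of positive shapes lie in $\cD(Y)$. Thus
every $2-3$ move can be applied to every shaped triangulation without meeting a
pole.
\end{enumerate}
\end{theorem}

Now let $M$ be an oriented cusped hyperbolic 3-manifold of finite volume, with
cusp tori $\partial M$. An ideal triangulation of $M$ is \emph{$1$-efficient} if
its only closed connected embedded normal surfaces with $\chi\geq0$ are the
vertex links. A shape is \emph{balanced} if $w_e(a)=2Q$ for all edges. It then
has an angle holonomy $h\in H^1(\partial M;\C)$. We denote by $\EP$ the canonical
set of triangulations obtained in \cite{GHRS} from the Epstein--Penner
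decomposition. Both notions are recalled in Section~\ref{s:inv}.

\begin{theorem}\label{inv}
For a $1$-efficient ideal triangulation of $M$, the restriction of $W_b$ to
balanced shapes is a meromorphic function of $h$. It is unchanged by $2-3$ and
$0-2$ moves between $1$-efficient triangulations. All members of $\EP$ give the
same function $W_b(M;h)$, which is therefore a topological invariant of $M$. This
function is holomorphic near $h=0$, and the limit
\[
\lim_{b\to0^+}e^{\Vol(M)/\pi b^2}\,W_b(M;0)
\]
exists and is a positive real number.
\end{theorem}

The members of $\EP$ may contain flat tetrahedra, so neither \eqref{W} nor the
asymptotic theorem of \cite{Wo} applies to them directly. We do not prove that
\emph{every} $1$-efficient, or every geometric, triangulation computes
$W_b(M;h)$. Theorem~\ref{inv} reduces this to connecting such triangulations to
$\EP$ through $1$-efficient ones, which to our knowledge is open.

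A branched shaped triangulation is \emph{admissible} \cite{AK} if
$H_2(X_0;\Z)=0$, where $X_0=X\setminus\Delta_0(X)$. The level only affects the
phase of $F_\hbar$, and we omit it.

\begin{theorem}\label{sq}
Let $Q>0$ and $\hbar=Q^{-2}$. For an admissible branched triangulation $X$ of a
closed connected oriented 3-manifold, with positive dihedral angles $\alpha$,
\[
W_b(X,Q\alpha/\pi)=2\,|H_1(X;\Z)|\,|F_\hbar(X,\alpha)|^2 .
\]
Conjecture~1 of \cite{KLV} thus holds for integral homology spheres. It is false
for $\R P^3$.
\end{theorem}

Formula \eqref{general} below extends this to all admissible triangulations
without boundary, including those of knot complements. Face and edge models are
also compared in \cite{Kam} for knot triangulations, and in \cite{Ind} for the 3D
index, where a sum over $H^1$ plays the role of the integral in \eqref{general}.

Sections~\ref{s:main}--\ref{s:sq} prove the three theorems in turn.
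Section~\ref{s:ex} computes the counterexample directly, and the Appendix lists
the facts we need about special functions.

\section{Proof of Theorem~\ref{main}}\label{s:main}

We write the Boltzmann weight as a matrix coefficient of a vector $\psi$, using
an integral formula already exploited in \cite[Section~4]{KLV} and \cite{Wo}. We
then split $\psi$ into three pieces, each of which needs only one positive angle.
Choosing a separate gauge for every choice of quads is an idea taken from the
index structures of Garoufalidis, and its link with normal surfaces by linear
duality comes from \cite{GHRS,LT}.

Consider first one tetrahedron. Put $\hat x=(x_1,x_3,x_2)$ and
\[
(D(x)f)(t)=e^{\pi i(x_2-x_3)(t-x_1/2)}f(t-x_1),\qquad
\langle g,f\rangle=\int_\R g(-t)f(t)\,dt .
\]
For $x,y\in P$ these Weyl operators satisfy
\begin{equation}\label{weyl}
D(x)D(y)=e^{-\pi i\omega(x,y)}D(x+y),\qquad
\langle D(\hat x)g,f\rangle=\langle g,D(x)f\rangle .
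\end{equation}
Let $\epsilon_1=(0,-1,1)$, $\epsilon_2=(1,0,-1)$, $\epsilon_3=(-1,1,0)$, so that
$\omega(\epsilon_j,x)=x_j$. Then $D(r\epsilon_j)=e^{2\pi r\mathsf x_j}$, where
\[
\mathsf x_1=-it,\qquad \mathsf x_2=\frac{it}2-\frac{\partial_t}{2\pi},\qquad
\mathsf x_3=\frac{it}2+\frac{\partial_t}{2\pi}.
\]
Put $a^0=(0,Q/2,Q/2)$ and $\mathsf p_j=\mathsf x_j+a^0_j/2$. For a meromorphic
function $f$ and a shape $a$ define
\[
f_a(t)=e^{\frac\pi2(a_2-a_3)(t+ia_1/4)}f(t+ia_1/2).
\]
Substitution gives
\begin{equation}\label{cov}
f_{a+2ix}=e^{\frac\pi2\omega(x,a-a^0)}D(x)f_a,\qquad
(\mathsf p_jf)_a=(\mathsf x_j+a_j/2)f_a .
\end{equation}
Let $\psi(t)=\gamma(-it)$. For positive $a$, the function $\psi_a$ lies in the
Schwartz space $\cS(\R)$ by \eqref{exp}, and \eqref{fourier} reads
\begin{equation}\label{coef}
B(a+ix)=\langle\psi_{\hat a},D(x)\psi_a\rangle .
\end{equation}
For several tetrahedra we take tensor products and keep the same notation. In
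particular $B(a+ix)$ is a Schwartz function of $x\in P$.

Say that $f$ has \emph{type} $(j,c)$ if $a\mapsto f_a$ is a holomorphic map from
the half-space $\Re a_j>-c$ to $\cS(\R)$. By \eqref{cov}, the operator
$\mathsf p_j$ preserves this property.

\begin{lemma}\label{split}
We have $\psi=\psi^1+\psi^2+\psi^3$, where $\psi^j$ has type $(j,0)$. For every
$K>0$ there is a non-zero polynomial $R$ with roots in $-\Lambda$ such that
$R(\mathsf p_j)\psi^j$ has type $(j,K)$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Call a function \emph{negligible} at $\pm\infty$ if in every horizontal strip it
decays faster than any exponential as $\Re t\to\pm\infty$. Let
$U=\{u:|\arg(u-1)|\le\pi/2k\}$, with the integer $k\ge2$ so large that $\psi$ is
holomorphic and bounded by $Ce^{C|u|^2}$ on $\pm U$. On $\partial U$ we have
$u^{2k}\sim-|u|^{2k}$, so the integral
\[
I(t)=\frac{e^{-t^{2k}}}{2\pi i}\int_{\partial U}\frac{e^{u^{2k}}\psi(u)}{t-u}\,du,
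\qquad t\notin\partial U,
\]
converges. It is negligible at both ends. Moving the contour to the boundary of
$U\cap\{\Re u\geq r\}$, with $r$ arbitrarily large, continues
$I|_{\C\setminus U}$ to an entire function $\psi^3$, which equals $I+\psi$ inside
$U$. Thus $\psi^3$ is negligible at $-\infty$, and $\psi^3-\psi$ at $+\infty$.
The sector $-U$ gives an entire function $\psi^2$ with the two ends exchanged.
Put $\psi^1=\psi-\psi^2-\psi^3$.

The function $\psi^1$ is negligible at both ends, and its poles are at
$-it\in-\Lambda$. Hence it has type $(1,0)$; here and below, derivatives are
bounded by Cauchy's estimates. As $\mathsf p_1=-it$, a suitable $R(\mathsf p_1)$
removes the finitely many poles with $\Im t>-K/2$ and gives type $(1,K)$.

Write $\psi^3=e^{-\pi(it^2+Qt)/2}g$. Up to a factor which is entire in $a$ and
independent of $t$,
\[
\psi^3_a(t)=e^{-\pi it^2/2-\pi a_3t}g(t+ia_1/2),
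\]
and $\mathsf p_3$ acts on $g$ as $\partial_t/2\pi$. The function $g$ is
negligible at $-\infty$. By \eqref{exp}, at $+\infty$ it is a finite sum of terms
$c_\nu(t)e^{-2\pi\nu t}$, with $\nu\in\Lambda$ and $c_\nu$ a polynomial, plus
$O(e^{-\pi K|t|})$. So $\psi^3$ has type $(3,0)$. A suitable $R(\mathsf p_3)$
kills the finite sum and gives type $(3,K)$. The same argument applies to
$\psi^2=e^{\pi(it^2+Qt)/2}g$, where the exponential becomes
$e^{\pi it^2/2+\pi a_2t}$ and $\mathsf p_2$ acts as $-\partial_t/2\pi$. Take the
product of the three polynomials.
\end{proof}

\begin{lemma}\label{cont}
Let $L$ be a rational Lagrangian subspace of the symplectic space of finitely
many tetrahedra, and let $\cL$ be a tempered distribution with $\cL\circ D(x)=\cL$
for $x\in L$. Then $\cL(\psi_a)$ extends meromorphically from positive shapes to
all shapes. Its poles lie on hyperplanes $m\cdot a\in-2\Lambda$, for finitely
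many non-zero $m\in\Z^\square_{\ge0}$ which annihilate $L$ and have at most one
non-zero entry in each tetrahedron.
\end{lemma}

\begin{proof}
By Lemma~\ref{split}, the tensor product of the functions $\psi$ is a sum of
terms $\psi^J=\bigotimes_{q\in J}\psi^q$, where $J$ contains one quad of each
tetrahedron. Fix $J$. Let $\mathcal M$ be a finite, possibly empty, set of
non-zero integer generators of the cone
$\{m\in\R_{\ge0}^J:m\cdot x=0\text{ for }x\in L\}$.

Let $f=\bigotimes_{q\in J}f^q$ with $f^q$ of type $(q,c(q))$. Then $\cL(f_a)$ is
holomorphic on the convex set $\Omega=\{\Re a(q)>-c(q),\ q\in J\}$. Choose a
linear projection $\Pi$ onto $L$, and put
$\theta(a)=\exp\bigl(\frac\pi{4i}\omega(\Pi(a-a^0),a-a^0)\bigr)$. By \eqref{cov}
and the isotropy of $L$, the quotient $\cL(f_a)/\theta(a)$ is invariant under
$iL$. Its derivatives along $L\otimes\C$ therefore vanish, and by convexity it
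extends to $\Omega+L\otimes\C$. By Farkas' lemma this set is
\begin{equation}\label{farkas}
\{a:\Re(m\cdot a)>-m\cdot c\text{ for all }m\in\mathcal M\}.
\end{equation}
Hence $\cL(f_a)$ extends holomorphically to \eqref{farkas}.

For $m\in\mathcal M$ the vector $\sum m(q)\epsilon_q$ lies in $L^\perp=L$, so
$\cL\circ\sum m(q)\mathsf x_q=0$. With $\mathsf p_m=\sum m(q)\mathsf p_q$,
formula \eqref{cov} gives
\begin{equation}\label{mult}
\cL((\mathsf p_mf)_a)=\tfrac12(m\cdot a)\,\cL(f_a).
\end{equation}
Fix $K$ and take $R$ from Lemma~\ref{split}. The operators $\mathsf p_q$,
$q\in J$, commute. The polynomial ring in those with $m(q)>0$, modulo the ideal
generated by the corresponding $R(\mathsf p_q)$, has finite dimension. Since
$\Lambda$ is closed under addition, the characteristic polynomial $R_m$ of
$\mathsf p_m$ on this quotient has its roots in $-\Lambda$. Moreover
$R_m(\mathsf p_m)$ belongs to the ideal.

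It follows that $\prod_{m\in\mathcal M}R_m(\mathsf p_m)\psi^J$ is a finite sum of
tensor products $f$ as above. In each of them $c(q)\in\{0,K\}$, and $c(q)=K$ for
at least one $q$ in the support of every $m\in\mathcal M$. Thus $m\cdot c\ge K$.
By \eqref{farkas} and \eqref{mult}, the function
\[
\cL(\psi^J_a)\prod_{m\in\mathcal M}R_m(m\cdot a/2)
\]
extends holomorphically to the region where all $\Re(m\cdot a)>-K$. Let
$K\to\infty$ and sum over $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $X$ have $N$ tetrahedra. The map sending $g\otimes f$ to the function
$\langle g,D(\cdot)f\rangle$ is a linear change of variables followed by a
partial Fourier transform. Hence
\[
\cL(g\otimes f)=\int_V\langle g,D(v)f\rangle\,dv
\]
defines a tempered distribution on $\R^{2N}$. By \eqref{weyl}, it is invariant
under the Weyl operators of
\[
L=\{(\hat y,x):x,y\in V^\perp,\ x+y\in V\}\subset P\oplus P .
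\]
This rational subspace has dimension $2N$. It is isotropic because
$\omega(\hat y,\hat y')=-\omega(y,y')$ and $y\equiv-x$ modulo $V$. A vector
$m=(\hat n',n)$ annihilates $L$ exactly when $n$ and $n'$ annihilate $V$ and
agree on $V^\perp$. By \eqref{coef}, $W_b(X,a)=\cL(\psi_{\hat a}\otimes\psi_a)$
for positive $a$. Lemma~\ref{cont}, restricted to the shapes $(\hat a,a)$, gives
the continuation and \eqref{poles}. Invariance under $iV$ is evident in
\eqref{W}, and it extends to $V\otimes\C$ by analyticity.

(b) For a $2-3$ move, the identity holds at lifts with positive real angles by
\cite[Theorem~1]{KLV}. These form a non-empty open subset of a real form of the
space of lifts, so the identity holds throughout.

For a $0-2$ move, a state of $Y$ consists of a state $s$ of $X$ and two numbers
$s_0,r$. Its values on $e_0,e_-,e_+$ are $s_0,\ s(e),\ s(e)+r$. The sums over
opposite edges in $T_+$ and $T_-$ have the form
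\[
(s_0+s(e)+r,\ \sigma,\ \sigma'),\qquad(s_0+s(e),\ \sigma',\ \sigma).
\]
Let $a$ be positive and $\mu,\nu\in i\R$. We claim that $\tilde a\in\cD(Y)$. All
real parts are non-negative, and a normal vector with $\Re(n\cdot\tilde a)=0$ is
supported on the second and third quads of $T_\pm$. The coefficient of $s_0$ in
the matching equations gives $n^+_3-n^+_2=n^-_2-n^-_3$, whence $n^+_3=n^-_2$ and
$n^+_2=n^-_3$. What remains of the equations is $(n_3^+-n_2^+)r=0$ for all $r$. So
$n=0$, which proves the claim. By analyticity it suffices to prove the identity at
these points.

Add $(-2\eta,\eta,\eta)$, with $\eta>0$ small, to the shapes of $T_\pm$. The
resulting shape $\tilde a^\eta$ is positive. By \eqref{fourier} and Parseval's
formula, the integral over $s_0$ of the product of the two new weights is
\[
\int_\R m_\eta(t+y)m_\eta(t-y)e^{-2\pi irt}dt,\qquad
m_\eta(t)=\gamma(\tfrac Q2-\eta+it)\gamma(\tfrac Q2-\eta-it).
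\]
Here $2y=\sigma-\sigma'+i(\mu+\nu)$ is real and state gauge invariant, so it is
an affine function of $r$ and $v=\ell s$. For a fixed vector $\xi\in P$ we obtain
\begin{gather*}
W_b(Y,\tilde a^\eta)=\int_\R\int_\R e^{-2\pi irt}G_\eta(r,t)\,dt\,dr,\\
G_\eta(r,t)=\int_VB(a+iv+ir\xi)\,m_\eta(t+y)m_\eta(t-y)\,dv .
\end{gather*}
By \eqref{exp}, every derivative of $m_\eta$ is $O(e^{-2\pi\eta|t|})$, uniformly
for small $\eta\ge0$. By the inversion relation, $m_0=1$. Thus every derivative
of $G_\eta$ is bounded uniformly in $\eta,r,t$ and converges pointwise to that of
$G_0$, which does not depend on $t$. Integrating by parts twice in $t$ and then
twice in $r$ produces the majorant $C(1+r^2)^{-1}(1+t^2)^{-1}$. The limit as
$\eta\to0$ is therefore the oscillatory integral
$\iint e^{-2\pi irt}G_0(r)\,dt\,dr=G_0(0)=W_b(X,a)$.

(c) Let $n\neq0$ be a normal vector of $Y$. By the matching equation at $e_0$, it
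contains as many quads with shapes $\mu_j$ as with shapes $\nu_k$. Pair them up.
The members of a pair lie in different tetrahedra, so they contribute
$\mu_j+\nu_k$ with $j\ne k$. Also $Q-\mu_j-\nu_j=(\mu_k+\nu_l)+(\mu_l+\nu_k)$ for
$\{j,k,l\}=\{1,2,3\}$. Hence $n\cdot\tilde a$ is a non-empty sum of entries of
$a$, and its real part is positive.
\end{proof}

\section{Proof of Theorem~\ref{inv}}\label{s:inv}

\subsection{Topological invariance}
Let $X$ be an ideal triangulation of $M$. An essential oriented simple normal
curve in a cusp torus cuts off corners of triangles. Its \emph{holonomy} is the
sum of the shapes at the corners on its left minus the sum on its right. We use
two known results.

First, balanced shapes exist, their holonomies define classes in
$H^1(\partial M;\C)$, and this identifies the space of balanced shapes modulo
$V\otimes\C$ with $H^1(\partial M;\C)$ \cite{N,NZ}.

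Second, a member of $\EP$ is obtained by choosing a regular triangulation of each
Epstein--Penner cell, and by layering flat tetrahedra between the two induced
triangulations of each polygonal face. All members are $1$-efficient. Any two are
joined, through $1$-efficient triangulations, by $2-3$ and $0-2$ moves and their
inverses. On each of them the complete structure gives a solution of Thurston's
equations, whose arguments lie in $[0,\pi]$ and sum to $2\pi$ around every edge.
See \cite[Section~1.3, Theorem~1.9 and Section~6]{GHRS}.

\begin{lemma}\label{eff}
If $X$ is $1$-efficient, no hyperplane \eqref{poles} contains all balanced shapes.
\end{lemma}

\begin{proof}
By \eqref{dual}, the balanced shapes form an affine space over
$V^\perp\otimes\C$. If $(n+n')\cdot a$ is constant on it, then both $n$ and $n'$
annihilate $V^\perp$. It suffices to show that $\Re(n\cdot a)>0$ for such a
normal vector $n\ne0$ and balanced $a$.

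By \eqref{dual}, there is a rational state $s$ such that $n+\tilde s$ is constant
on each tetrahedron. In a tetrahedron $T$, subtract from $2s$ the edge weights of
the quadrilaterals prescribed by $n$. The remainder has equal sums on the three
pairs of opposite edges, so its value on the edge $jk$ is $g_T(j)+g_T(k)$ for
some $g_T$. After adding a constant to $s$ and multiplying $n$ and $s$ by a
positive integer, all $g_T(j)$ are non-negative integers. Add $g_T(j)$ normal
triangles at each vertex $j$. The normal arcs in a face are determined by the
edge weights $2s$, so the discs form a closed embedded normal surface $\Sigma$.

The shapes at the corners sum to $Q$ in a triangle, to $2Q-2a(q)$ in a
quadrilateral of type $q$, and to $2Q$ around a vertex of $\Sigma$. Therefore
$n\cdot a=-Q\chi(\Sigma)$. Since $\Sigma$ contains a quadrilateral,
$1$-efficiency gives $\chi(\Sigma)<0$.
\end{proof}

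By Theorem~\ref{main}(a) and Lemma~\ref{eff}, $W_b$ descends to a meromorphic
function of $h$.

Every balanced shape has a balanced lift. For a $2-3$ move any lift will do, and
for a $0-2$ move we choose $\mu+\nu$ so that $e_+$ is balanced. The lift has the
same holonomy. Indeed, a $2-3$ move retriangulates polygons in the cusp tori and
preserves the total shape at each of their corners. An arc crossing such a polygon
with $k$ corners on its left contributes their total shape minus $(k-1)Q$. For a
$0-2$ move, a curve can cross $T_+\cup T_-$ by turning around a side edge, where
the two corners cancel.

If both triangulations are $1$-efficient, then for generic $h$ neither the shape
nor its lift lies on a pole. So Theorem~\ref{main}(b) shows that the two functions
of $h$ agree. Hence all members of $\EP$ give the same function, and by
Mostow--Prasad rigidity it is a topological invariant.

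\subsection{Regularity at the complete structure}
Fix $X\in\EP$. Number its flat tetrahedra $T_1,\dots,T_m$ face by face, in the
order of layering, and let $e_j$ be the diagonal on which $T_j$ is layered. Then
$e_j$ occurs exactly once in $T_j$, with angle $\pi$, and does not occur in $T_k$
for $k>j$. Let it face the first quad of $T_j$.

Let $z(q)=e^{\zeta(q)+i\alpha(q)}$ be the parameters of the complete structure.
Replacing $z$ by $1/\bar z$ if the orientation convention requires it, we have
$z_2=1/(1-z_1)$. Thurston's equations show that $\zeta\in V^\perp$ and that
$a=Q\alpha/\pi$ is balanced. Its holonomy is zero, because along a generic closed
geodesic of a Euclidean cusp torus the signed corner angles telescope.

Suppose that a normal vector $n\neq0$ has $\Re(n\cdot a)=0$. Then it is supported
on the second and third quads of flat tetrahedra. If $T_j$ is the first of these
on which $n\ne0$, the matching equation at $e_j$ says that $n_2=n_3$ in $T_j$,
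which is impossible. Thus $a\in\cD(X)$, and $W_b(M;h)$ is holomorphic near $0$.

\subsection{The semiclassical limit}
Let $(g,f)=\int\bar gf$ and $A_f(x)=(f,D(x)f)$. If $Q>0$ and $a$ is real and
positive, then $\psi_{\hat a}(-t)=\overline{\psi_a(t)}$, so \eqref{coef} becomes
\begin{equation}\label{amb}
B(a+ix)=A_{\psi_a}(x).
\end{equation}
Define a self-adjoint operator $H_u$ by $D(ru)=e^{2\pi irH_u}$. The next lemma
replaces a layered tetrahedron by an operator.

\begin{lemma}\label{layer}
Let $P=P_0\oplus P_T$, where $P_T$ belongs to one tetrahedron. Let $V\subset P$
be an isotropic subspace containing $(u,\epsilon_1)$, and let $V^\sharp$ be its
image under $(x,y)\mapsto x+\frac12(y_2-y_3)u$. Then $V^\sharp$ is isotropic, and
it has a Lebesgue measure such that
\[
\int_VA_{F\otimes f}=\int_{V^\sharp}A_{f(H_u)F}
\]
for all Schwartz functions $F$ and $f$.
\end{lemma}

\begin{proof}
We have $V=\R(u,\epsilon_1)\oplus V_0$, where $V_0$ is given by $y_2=y_3$. For
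$(x,y)\in V_0$, isotropy gives $y_1=\omega(x,u)$. So the projection
$V_0\to V^\sharp$ is bijective, and it preserves $\omega$. For such $(x,y)$,
\begin{gather*}
A_f(y+r\epsilon_1)=\int_\R\overline{f(t+y_1/2)}f(t-y_1/2)e^{-2\pi irt}dt,\\
D(x+ru)=D(x)e^{2\pi ir(H_u+y_1/2)}.
\end{gather*}
By Fourier inversion, the integral of $A_F(x+ru)A_f(y+r\epsilon_1)$ over $r$ is
$(F,D(x)\bar f(H_u+y_1)f(H_u)F)$. By \eqref{weyl},
$D(x)\bar f(H_u+y_1)=\bar f(H_u)D(x)$. The integral therefore equals
$A_{f(H_u)F}(x)$.
\end{proof}

Apply the lemma to $T_1,\dots,T_m$ in turn, using the vectors of the edges
$e_1,\dots,e_m$. Since $e_j$ misses the later flat tetrahedra, induction shows
that each resulting $u_j$ is supported on the non-flat tetrahedra. We obtain
\begin{equation}\label{reduced}
\int_VA_{F\otimes f_1\otimes\dots\otimes f_m}=\int_{V'}A_G,\qquad
G=f_m(H_{u_m})\cdots f_1(H_{u_1})F,
\end{equation}
where $V'$, its measure and the $u_j$ depend only on $X$.

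Say that smooth functions converge \emph{temperately} if each derivative
converges locally uniformly under a common polynomial bound. A non-zero $H_u$ is
conjugate to a coordinate by a metaplectic operator, and metaplectic operators
preserve $\cS$ \cite[Chapter~4]{Fo}. So the right side of \eqref{reduced} is
continuous when $F$ converges in $\cS$ and the $f_j$ converge temperately.

Let $b>0$, and put $\phi_T=D(-\zeta/2\pi b)\psi_a$ in each tetrahedron $T$. We
claim that $W_b(M;0)$ is the right side of \eqref{reduced}, with $f_j=\phi_{T_j}$
and with $F$ the product of the other $\phi_T$. To see this, first give the flat
tetrahedra the shape $(Q-2\eta,\eta,\eta)$. Then \eqref{amb} and \eqref{reduced}
apply, and $D(-\zeta/2\pi b)$ does not change the integral because
$\zeta\in V^\perp$. As $\eta\to0$, the functions $\gamma(Q/2-\eta-it)$ converge
temperately by \eqref{exp}. Since $W_b$ is continuous on $\cD(X)$, the claim
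follows.

Now let $b\to0$. Substitution in \eqref{semi} gives, uniformly for $|\Im t|\le1$,
\[
\frac{\phi_T'(t)}{\phi_T(t)}=\frac{\rho(2\pi bt)}b+O(b),\qquad
\rho(\xi)=\frac{i\xi}2-i\log\frac{1-z_1e^\xi}{1-z_1}.
\]
Here $\rho(0)=0$, and $\rho'$ is bounded on a strip around $\R$. Hence
$\phi_T'/\phi_T=O(1+|t|)$ uniformly in $b$, with the same bound for its
derivatives on $\R$, and $\phi_T/\phi_T(0)\to e^{\pi\rho'(0)t^2}$ locally
uniformly.

If $T$ is flat, then $|\phi_T|=1$ on $\R$ and $\rho'(0)$ is imaginary, and the
convergence is temperate. If $T$ is not flat, then for real $\xi$
\[
\Re\rho'(\xi)=-\frac{\Im(z_1e^\xi)}{|1-z_1e^\xi|^2}<0 .
\]
So $\operatorname{sgn}(t)\Re(\phi_T'/\phi_T)\le-c\min(|t|,b^{-1})+O(b)$ for some
$c>0$. This gives $|\phi_T(t)/\phi_T(0)|\le Ce^{-|t|}$ for small $b$, and the
convergence holds in $\cS$.

Consequently $W_b(M;0)/\|F\|^2\to\int_{V'}A_G$, where $G$ is the image of a
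centred Gaussian of norm one under operators $e^{i\lambda H_u^2}$,
$\lambda\in\R$. These operators are metaplectic, so $A_G$ is the exponential of a
negative definite real quadratic form. The limit is therefore finite and
positive.

Finally, by \eqref{amb}, $\|F\|^2$ is the product of $\gamma(Q\alpha(q)/\pi)$
over the quads of the non-flat tetrahedra. Integrating \eqref{semi} from $x=0$
gives
\[
\log\gamma\Bigl(\frac{Q\alpha}\pi\Bigr)=\frac1{\pi b^2}\int_0^\alpha\log(2\sin\theta)\,d\theta
+\Bigl(\frac\alpha\pi-\frac12\Bigr)\log(2\sin\alpha)+O(b^2).
\]
By the Lobachevsky--Milnor volume formula, these integrals sum to $-\Vol(M)$.
Theorem~\ref{inv} follows.\qed

\section{Proof of Theorem~\ref{sq}}\label{s:sq}

Let $X$ be a connected admissible branched triangulation without boundary, not
necessarily a manifold, and let $a=Q\alpha/\pi$. In a tetrahedron with ordered
vertices $0,1,2,3$, let $a_j$ be the shape at the edge $0j$. Attach a real
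variable $y_j$ to the face $\partial_jT$, and put $t=y_3-y_2$. Up to constant
phases, the kernel of a positive tetrahedron in \cite{AK} is
\begin{equation}\label{kernel}
\begin{split}
Z_T(y)&=\delta(y_0-y_1+y_2)\frac{e^{2\pi iy_0t+\pi a_3t}}{\Phi_b(t-i(a_2+a_3)/2)}\\
&=\delta(y_0-y_1+y_2)\,e^{2\pi iy_0t-\pi it^2/2}\psi_{\hat a}(t),
\end{split}
\end{equation}
where the second form comes from \eqref{gamma}. A negative tetrahedron has the
conjugate kernel. One obtains $F_\hbar$ from $Z=\bigotimes Z_T$ by identifying the
two variables $y^\pm$ of each face and integrating, in the sense of
distributions. That is, it is the limit of $(K,Z)$ as $\eta\to0$ and then
$\eta'\to0$, where
\[
K=\prod_{\text{faces}}\eta^{-1}e^{-\pi(y^+-y^-)^2/\eta^2}\,e^{-\pi\eta'^2(y^++y^-)^2/4}.
\]

\subsection{From faces to edges}
In position and momentum coordinates, the function $A_f$ is
\[
A_f(x,p)=\int\overline{f(y+x/2)}f(y-x/2)e^{2\pi ip\cdot y}dy .
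\]
For one tetrahedron these coordinates on $P$ are $x_1$ and $(x_2-x_3)/2$. Moyal's
identity \cite[Chapter~1]{Fo} states that
$|(K,Z)|^2=\int A_Z\overline{A_K}\,dx\,dp$, and it extends to tempered $Z$ by
continuity. A Gaussian integration shows that $A_K$ is the product of Gaussian
approximations to $\delta(x^+-x^-)\delta(p^++p^-)$, one for each face, and of a
factor in $(0,1]$ which tends to $1$ locally uniformly.

Put $\tau=x_3-x_2$, the indices now referring to faces. Integrating over
$y_0,y_1,y_2$ at fixed $t$, we find from \eqref{kernel} that
\begin{multline}\label{AZ}
A_{Z_T}(x,p)=\delta(x_0-x_1+x_2)\,\delta(p_0+p_1-\tau)\,\delta(p_1+p_2+p_3)\\
\times A_{\psi_{\hat a}}(\tau,\,p_3-x_0+\tau/2).
\end{multline}
Given a state $s$ of $T$, assign to the face $\partial_lT$, with vertices $i<j<k$,
the numbers
\begin{equation}\label{coord}
x_l=s_{ik}-s_{jk},\qquad p_l=(-1)^l(s_{ik}-s_{ij}).
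\end{equation}
They satisfy the three constraints in \eqref{AZ}. The delta functions define the
measure $dx_0\,dx_2\,dx_3\,dp_2\,dp_3$. Normalizing $s_{03}=0$, we have
\[
x_2=-s_{13},\quad x_0=s_{13}-s_{23},\quad p_2=-s_{01},\quad
p_3=s_{01}-s_{02},\quad x_3=s_{02}-s_{12}.
\]
This substitution is unimodular. So \eqref{coord} identifies the support of
\eqref{AZ} with the space of states of $T$ modulo constants, with the measure in
which the integer states have covolume one. Moreover
\[
\tau=\tilde s_2-\tilde s_3,\qquad
p_3-x_0+\tau/2=\tilde s_1-(\tilde s_2+\tilde s_3)/2 .
\]
By \eqref{amb}, the last factor of \eqref{AZ} is $B(a+i\ell s)$ for the cyclic
order $1,2,3$. For a negative tetrahedron,
$A_{\bar Z}(x,p)=\overline{A_Z(x,-p)}$ reverses both the sign of $p$ and the
cyclic order, as the orientation requires. Reversing all cyclic orders at once
only replaces $s$ by $-s$.

The two sides of a face have opposite signs in front of $s_{ik}-s_{ij}$. The
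equations $x^+=x^-$ and $p^+=-p^-$ therefore say that the states on the two sides
agree up to a constant. Introduce the lattices
\[
E^0=\bigoplus_{\Delta_3(X)}\Z^6/\Z,\qquad E^1=\bigoplus_{\Delta_2(X)}\Z^3/\Z,
\]
and let $d\colon E^0\to E^1$ take the difference of the two restrictions to each
face. The numbers \eqref{coord} are integral coordinates on $\Z^3/\Z$. Thus
$|(K,Z)|^2$ is the integral of $B(a+i\ell s)$ over $E^0\otimes\R$ against an
approximation to $\delta(d(s))$, times the bounded factor above.

Suppose that $d\otimes\R$ is onto and that $\ell$ is injective on its kernel.
Since $B(a+i\,\cdot)$ is a Schwartz function, the integrals of its modulus over
the fibres of $d\otimes\R$ are uniformly bounded. Dominated convergence gives
\begin{equation}\label{Fsq}
|F_\hbar|^2=\frac1{|\coker d|}\int_{\ker d\otimes\R}B(a+i\ell s)\,ds,
\end{equation}
where $\ker d$ has covolume one. The number $|\coker d|$ is the absolute
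determinant of $d$ on a complement of $\ker d$ in $E^0$.

\subsection{The homological factor}
Before we divide by constants, $d$ is the direct sum, over the edges of $X$, of
the coboundary maps of the circles linking these edges. Its kernel and cokernel
are then both $\Z^{\Delta_1(X)}$. The constants form the subcomplex $C^0\to C^1$
of cellular cochains of the dual spine, which is a deformation retract of $X_0$.
The induced map $C^1\to\Z^{\Delta_1(X)}=C^2$ is the next coboundary. The snake
lemma gives
\[
0\to\Z^{\Delta_1(X)}/\Z\to\ker d\to H^1(X_0;\Z)\to0,\qquad
\coker d=H^2(X_0;\Z).
\]
By admissibility, $H^2(X_0;\Z)$ is isomorphic to the finite group
$\operatorname{Tors}H_1(X_0;\Z)$. So $d\otimes\R$ is onto.

By Lefschetz duality, the space of real $1$-cocycles on $X$ is
$H^1(X,\Delta_0(X);\R)\cong H_2(X_0;\R)=0$. In particular $X$ has one vertex.
Suppose that $s\in\ker d\otimes\R$ and $\ell s=0$. In each tetrahedron we then
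have $s_{jk}=g_T(j)+g_T(k)$. The differences $g_T(j)-g_T(k)=s_{ij}-s_{ik}$ agree
across faces and form a $1$-cocycle. So they vanish, and $s=0$ in
$E^0\otimes\R$. This establishes \eqref{Fsq}.

As there is one vertex, the pure gauge states are the constants $2g$. Hence $dv$
is twice the measure determined by $\Z^{\Delta_1(X)}/\Z$. For
$c\in H^1(X_0;\R)$ choose a preimage $s_c\in\ker d\otimes\R$. Integrating
\eqref{Fsq} along the fibres of the exact sequence, we get
\begin{equation}\label{general}
2\,|\operatorname{Tors}H_1(X_0;\Z)|\,|F_\hbar(X,\alpha)|^2
=\int_{H^1(X_0;\R)}W_b(X,a+i\ell s_c)\,dc,
\end{equation}
where the integer classes have covolume one. If $X$ is a closed manifold, then
$H_1(X_0;\Z)=H_1(X;\Z)$, and $H^1(X_0;\R)\cong H_2(X;\R)=H_2(X_0;\R)=0$. So
\eqref{general} is the formula of the theorem. The assertion about $\R P^3$ is
proved in the next section.\qed

\section{An example of calculation}\label{s:ex}

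Glue two positive tetrahedra $T,T'$, with shapes $a,a'$, by the order preserving
maps
\[
\partial_0T\simeq\partial_3T,\quad\partial_1T\simeq\partial_0T',\quad
\partial_2T\simeq\partial_3T',\quad\partial_1T'\simeq\partial_2T'.
\]
The quotient $X$ has one vertex and three edges: $e_3=\{03'\}$,
$e_2=\{02,13,12'\}$, and $e_1$, made of the other eight. Its Euler characteristic
is zero, so it is a closed manifold. The faces give the relations
$e_2=e_3=e_1^2$ and $e_1e_2=e_1$. Thus $\pi_1(X)=\Z/2$, so $X=\R P^3$, and $X$ is
admissible.

Fourier inversion in \eqref{fourier} gives
$\int_\R B(a+ir\epsilon_j)\,dr=\gamma(a_j/2)^2$. Fixing the gauge by
$\delta(s(e_1)/2)$, we find
\[
W_b=2\int_{\R^2}B(a+2is_2\epsilon_2)\,B(a'+i(s_2+s_3)\epsilon_3)\,ds_2\,ds_3
=\gamma(a_2/2)^2\gamma(a_3'/2)^2 .
\]
Here $\cD(X)=\{\Re a_2>0,\ \Re a_3'>0\}$, and $W_b$ has poles on both walls. So
neither inequality can be relaxed in Theorem~\ref{main}(a).

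On the other side, the delta functions in \eqref{kernel} force the face variables
of $T$ to be $(y,0,-y,y)$, so that $t=2y$. Hence
\[
|F_\hbar|=\frac12\Bigl|\int_\R e^{\pi it^2/2}\psi_{\hat a}(t)\,dt\Bigr|\,
\Bigl|\int_\R e^{-\pi it^2/2}\psi_{\hat a'}(t)\,dt\Bigr|
=\frac12\,|\gamma(a_2/2)\gamma(a_3'/2)|,
\]
where we used \eqref{amb} and
$|\int e^{\pm\pi it^2/2}f\,dt|^2=\int A_f(\tau,\mp\tau/2)\,d\tau$. Therefore
$W_b=4|F_\hbar|^2\neq0$. This agrees with Theorem~\ref{sq} and contradicts
Conjecture~1 of \cite{KLV}.

\appendix
\section{Special functions}

For the standard facts below see \cite{FKV} and \cite[Section~3 and
Appendix]{KLV}. Faddeev's quantum dilogarithm is given for $|\Im x|<\Re Q/2$ by
\begin{equation}\label{Phi}
\log\Phi_b(x)=\int_{\R+i0}\frac{e^{-2ixw}\,dw}{4w\sinh(bw)\sinh(w/b)},
\end{equation}
and it satisfies $\Phi_b(x-ib/2)=(1+e^{2\pi bx})\Phi_b(x+ib/2)$. The hyperbolic
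gamma function $\gamma(z)=\gamma^{(2)}(z;b,b^{-1})$ is determined by
\begin{equation}\label{gamma}
\gamma(Q/2-ix)=e^{\pi ix^2/2}\,\Phi_b(0)/\Phi_b(x).
\end{equation}
It has poles at $-\Lambda$ and zeros at $Q+\Lambda$. It satisfies the inversion
relation $\gamma(z)\gamma(Q-z)=1$, and $\overline{\gamma(z)}=\gamma(\bar z)$ when
$Q>0$. At infinity in a narrow sector around either direction of the imaginary
axis, it is $O(e^{C|z|^2})$. For a positive shape, the integral analogue of
Ramanujan's formula takes the form
\begin{equation}\label{fourier}
\gamma(a_1)\gamma(a_2)\gamma(a_3)=\int_\R\gamma(\tfrac{a_1}2+it)\,
\gamma(\tfrac{a_1}2-it)\,e^{\pi(a_2-a_3)t}dt .
\end{equation}

There are polynomials $c^\pm_\nu$, with $c_0^\pm$ non-zero constants, such that
for every $K>0$
\begin{equation}\label{exp}
\gamma(-it)=e^{\mp\pi(it^2+Qt)/2}\Bigl(\sum_{\nu\in\Lambda,\ \Re\nu<K}
c^\pm_\nu(t)e^{\mp2\pi\nu t}+O(e^{-\pi K|t|})\Bigr)
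\end{equation}
as $\Re t\to\pm\infty$ in any horizontal strip. At $-\infty$, push the contour in
\eqref{Phi} upwards across the poles $w=\pi ikb^{\pm1}$, $k\geq1$, exponentiate,
and widen the strip by the functional equation. The inversion relation gives the
other end.

Finally, for fixed $\delta>0$ and $b\to0^+$, uniformly for
$|\Im(bx)|\le\frac12-\delta$,
\begin{equation}\label{semi}
\frac d{dx}\log\gamma(Q/2-ix)=-\frac ib\log(2\cosh\pi bx)+O(b^3).
\end{equation}
To prove this, differentiate \eqref{Phi}, put $w=bv$, and replace
$1/\sinh(b^2v)$ by $1/(b^2v)$. By residues the main term is
$ib^{-1}\log(1+e^{2\pi bx})$. The integrand of the error is regular at $v=0$, and
the inequality $|1/\sinh y-1/y|\le|y|/6$ for real $y$ bounds the error by $Cb^3$.

\end{document}
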